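# Exact Topological Phase Diagram of the Time-Reversal Invariant Hofstadter Model at Arbitrary Flux

Claude

*Autonomous unpublished manuscript*

**Cold fermions in a square lattice with an SU(2) gauge field and a staggered potential can form a quantum spin Hall insulator. The phase diagram of this model has been known from numerics at selected fluxes. Here we obtain the $Z_2$ index of every gap analytically, for all values of the flux, spin mixing, staggering and hopping anisotropy. We prove that a half-filled quantum spin Hall phase exists if and only if the flux is $p/q$ with $q=6,10,14,\dots$, and we give an exact criterion for its gap to be open. At flux $1/6$ the solution corrects the accepted diagram. There is an additional topological phase at weak spin mixing, and direct transitions to the normal insulator occur only at isolated points. We also show that the half-filled topological gap does not survive a small detuning of the flux.**

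## I. Introduction

Goldman *et al.* [1] proposed an atom-chip realization of the quantum spin Hall (QSH) effect. Two spin states feel opposite fluxes $\pm\alpha$, a parameter $\gamma$ mixes them, and a staggered potential $\lambda$ drives transitions between QSH and normal insulating (NI) phases. Their phase diagrams were computed numerically at $\alpha=1/6$.

The model has since become a standard setting for interacting topological phases [2–5]. Orth *et al.* [3] scanned rational fluxes numerically at a few parameter values and mapped the half-filled diagram for $\alpha=1/6$ and $1/10$. Three statements have emerged for $\alpha=1/6$:

1. A half-filled QSH phase needs strong mixing [1]. The system is a semimetal for $\gamma<0.2$ and $\lambda\lesssim1.26$ [3].
2. The half-filled QSH and NI phases meet along a curve between two tricritical points [1].
3. The topological phases tolerate flux errors $\delta\alpha\sim0.01$ [1,2].

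We solve the non-interacting problem for every flux and find that all three statements need correction at half filling.

Several known ideas enter the solution. The $Z_2$ index is a difference of time-reversal polarizations [6], and mirror symmetry quantizes the partial polarizations [7]. Local Green functions diagnose band topology [8]. Zero modes of Hofstadter models are governed by a chiral symmetry [9], also in other non-Abelian variants [10]. We use Chambers' Fourier argument [11], and the decoupling at $\gamma=1/4$ noted in Ref. [5].

## II. The system

The Hamiltonian of Ref. [1] has hopping matrices $R=e^{ig\sigma_x}$ along $x$, with $g=2\pi\gamma$, and $e^{2\pi i\alpha m\sigma_z}$ along $y$, where $m$ labels the columns. We set $t_x=1$ and allow any $t_y=b>0$. At momentum $k$ along $y$,

$$
(H(k)\psi)_m=-R\psi_{m-1}-R^\dagger\psi_{m+1}+\big[\lambda(-1)^m-2b\cos(k+2\pi\alpha m\sigma_z)\big]\psi_m .\tag{1}
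$$

Fractions $\alpha=p/q$ are in lowest terms. The filling is the number of atoms per site, so half filling means one atom per site. Conjugation by $\sigma_z$ and by $(-1)^m$ gives the symmetries $\gamma\to-\gamma$ and $\gamma\to\gamma+\frac12$.

Let $E$ lie in a bulk gap, and restrict $H(k)$ to $m\ge1$. The index $\nu\in\{0,1\}$ is the parity of the net number of edge levels that cross $E$ as $k$ runs from $0$ to $\pi$. This is the parity of the number of Kramers edge pairs. It equals the bulk Kane–Mele index, whose definition extends to systems that are not periodic along $x$ [12]. The QSH phase has $\nu=1$.

At $k=0$ and $k=\pi$, the substitution $\psi_m\to R^m\psi_m$ removes the spin mixing. It leaves two copies of the scalar chains $J_+$ and $J_-$, respectively:

$$
(J_\pm\psi)_m=-\psi_{m-1}-\psi_{m+1}+V^\pm_m\psi_m,\qquad V_m^\pm=\lambda(-1)^m\mp2b\cos2\pi\alpha m .
$$

We write $G_\pm(E)=\langle0|(J_\pm-E)^{-1}|0\rangle$.

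When $q=2N$ with $N$ odd, we also use the following objects. Put $\beta=2\pi\alpha+\pi$, so that $e^{i\beta}$ is a primitive $N$th root of unity, and let $T(w)=\begin{pmatrix}w&1\\1&0\end{pmatrix}$. Then (Methods C)

$$
h(k):=\operatorname{tr}\prod_{m=0}^{N-1}T\big(\lambda-2b\cos(k+\beta m)\big)=P(\lambda)-2b^N\cos Nk,\tag{2}
$$

where $P$ is an odd monic polynomial of degree $N$. In all matrix products, larger $m$ stands to the left. With $W_m=\lambda-2b\cos(k+\beta m\sigma_z)$, define

$$
M(k)=\prod_{m=0}^{N-1}\begin{pmatrix}RW_m&R^2\\1&0\end{pmatrix},\qquad \tau(k)=\operatorname{tr}M,\qquad A(k)=\det(1-M).\tag{3}
$$

Both $\tau$ and $A$ are real.

## III. Topological phases and their transitions

All proofs are given in the Methods.

### A. The index of every gap

**Theorem 1.** *For all real $\alpha,\gamma,\lambda$, all $b>0$, and every $E$ in a bulk gap,*

$$
(-1)^\nu=\operatorname{sgn}\big[G_+(E)\,G_-(E)\big].\tag{4}
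$$

*Each $G_\pm$ has a constant nonzero sign throughout the gap of $J_\pm$ that contains $E$.*

The right-hand side does not contain $\gamma$. Spin mixing can therefore open and close a gap, but it cannot change its index, even across an intervening metal.

**Corollary.** *For every $\gamma$, the following hold whenever the gap in question is open.*

*(a) If $4\mid q$, the gap at filling $2r/q$ has $\nu\equiv r \pmod 2$.*

*(b) If $\alpha=1/6$, the gaps at fillings $1/3$ and $5/3$ are QSH. Those at $2/3$ and $4/3$ are QSH exactly when $|\lambda|>b$.*

Part (b) explains why the same threshold $\lambda=1$ was seen at $\gamma=0$ and at $\gamma=1/4$ in Ref. [1].

### B. Half filling at arbitrary flux

**Theorem 2.** *Fix any $b>0$ and consider half filling.*

*(a) If $\alpha$ is irrational, if $q$ is odd, or if $4\mid q$, every gap is NI.*

*(b) Let $q=2N$ with $N$ odd. An open gap is QSH if $|P(\lambda)|<2b^N$ and NI if $|P(\lambda)|>2b^N$. The gap is closed if $|P(\lambda)|=2b^N$.*

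*(c) If moreover $N\ge3$ and $\gamma=1/4$, the gap is open for all but at most $2N(N-1)$ values of $\lambda$. If $N=1$, it is closed for all $\gamma$ whenever $|P|\le2b$.*

*Consequently, a half-filled QSH phase exists for some $(\gamma,\lambda)$ if and only if $\alpha=p/q$ with $q\in\{6,10,14,\dots\}$.*

The last statement follows because $P(0)=0$, so every small $\lambda\neq0$ gives a QSH phase at $\gamma=1/4$.

For example, expanding Eq. (2) at $\alpha=1/10$ and $b=1$ gives $P=\lambda^5-\frac52(\sqrt5-1)\lambda$. Apart from finitely many points, the line $\gamma=1/4$ is then QSH for $0<\lambda<0.70$ and again for $1.04<\lambda<1.45$, with the endpoints rounded. This accounts for the observation in Ref. [3] of $\nu=1$ on both sides of $\lambda=1$.

The next result decides whether the gap is open at any mixing. We call a transition at $(\gamma,\lambda_0)$ *direct* if, at this $\gamma$, the gap is open for all $\lambda\ne\lambda_0$ near $\lambda_0$ and the index differs on the two sides.

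**Theorem 3.** *Let $q=2N$ with $N$ odd.*

*(a) The half-filled system is gapped if and only if $A(k)>0$ for all $k$ and $A(k)>4$ at every zero of $\tau(k)$.*

*(b) A direct transition requires $\gamma=(2j+1)/(2q)$ for an integer $j$.*

### C. Flux 1/6

For $\alpha=1/6$ we have $P=\lambda^3-3(b^2-1)\lambda$. The condition $|P|<2b^3$ becomes $|\lambda|<\lambda_c$, where $\lambda_c$ is the positive root of $P=2b^3$. For $b=1$ this gives $\lambda_c=2^{1/3}$, the known threshold near $1.26$ [1,3].

Put $u=\lambda-2b\cos k$, $y=\sqrt3\,b\sin k$ and $h=P-2b^3\cos3k$.

**Theorem 4.** *For $\alpha=1/6$, the half-filled phase at every $(\gamma,\lambda,b)$ is given by Theorems 2(b) and 3(a) with*

$$
\begin{aligned}
\tau&=2h\cos3g-4uy^2\sin g\sin2g,\\
A&=h^2+4u^2y^2\sin^2g-4y^2\sin^22g+4\sin^23g .
\end{aligned}\tag{5}
$$

*(a) At $\gamma=1/4$, the system is QSH exactly for $0<|\lambda|<\lambda_c$ and NI exactly for $|\lambda|>\lambda_c$.*

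*(b) At $b=1$ and $\gamma=1/12$, it is gapless for $0\le\lambda\le1.07$, QSH for $1.1\le\lambda<2^{1/3}$, and NI for $\lambda>2^{1/3}$.*

*(c) At $b=1$ and $\gamma=0$ or $1/6$, it is gapless for $0\le\lambda\le2^{1/3}$.*

Gaps persist under small changes of $\gamma$ and $\lambda$. Part (b) therefore gives a QSH region of positive area inside the range previously assigned to the semimetal. By (c) it is disconnected from the known region around $\gamma=1/4$, and symmetry gives a third region around $\gamma=5/12$.

The gap in the new phase closes at $\lambda=2^{1/3}$, so its width is at most $2(2^{1/3}-\lambda)$. Its small size may explain why it was missed.

Together with Theorem 3(b), this also locates all direct transitions. For $b=1$, $\lambda>0$ and $0\le\gamma\le\frac12$ there are exactly three, at $\lambda=2^{1/3}$ and $\gamma=\frac1{12},\frac14,\frac5{12}$.

## IV. Interfaces and flux errors

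### A. Interfaces from anisotropic hopping

Ref. [1] creates sharp edges through a large step in $t_y$. Theorem 4(a) says which steps separate distinct phases at $\alpha=1/6$ and $\gamma=1/4$. Implicit differentiation of $P=2b^3$ shows that $\lambda_c(b)$ increases strictly with $b$. Any step $b<b'$ therefore separates an NI from a QSH insulator, with a common gap at $E=0$, provided that

$$\lambda_c(b)<\lambda<\lambda_c(b').$$

The values $b=0.1$, $b'=1.4$, $\lambda=1.125$ used in Ref. [1] satisfy this condition.

### B. Sensitivity to the flux

**Theorem 5.** *Suppose the model at $\alpha=p/(2N)$ has a half-filled QSH gap $I$.*

*(a) Replace $2\pi\alpha m$ by $2\pi\alpha m+\varphi$ in Eq. (1). The gap is closed at*

$$\varphi_c=\frac1N\arccos\frac{|P(\lambda)|}{2b^N}\le\frac\pi q .$$

*(b) As $\alpha'\to\alpha$ with $\alpha'\ne\alpha$, the longest subinterval of $I$ that is free of spectrum at flux $\alpha'$ has length tending to zero.*

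The half-filled QSH gap of the infinite system is thus discontinuous in the flux. In a finite cloud, a detuning $\delta\alpha$ accumulates the offset $\varphi_c$ over $\varphi_c/(2\pi|\delta\alpha|)$ columns. For $\alpha=1/6$ and $b=\lambda=1$ we have $\varphi_c=\pi/9$, which $\delta\alpha=0.01$ reaches within six columns.

## V. Conclusions and outlook

Two scalar chains determine the $Z_2$ index of every gap of the model, at any spin mixing. At half filling, the denominator of the flux decides whether a QSH phase can exist. When it can, $P$, $\tau$ and $A$ determine the whole phase diagram.

These results concern the clean, non-interacting system. Away from half filling we determine the index but not the boundaries of the metallic regions. For $q\ge10$, it remains open which of the mixings allowed by Theorem 3(b), other than maximal mixing, support a QSH phase.

## VI. Methods

### A. Spectral flow and the proof of Theorem 1

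The reflection $\psi_m\mapsto\sigma_y\psi_{-m}$ commutes with $H(k)$. Hence the restrictions of $H(k)$ to $m\ge1$ and to $m\le-1$ are unitarily equivalent.

Let $J_\pm^>$ be the restriction of $J_\pm$ to $m\ge1$. It is equivalent to the odd sector of $J_\pm$, so it has no spectrum in a gap of $J_\pm$. In particular, no edge level lies in a bulk gap at $k=0,\pi$, and $\nu$ is constant across the gap. We may therefore take $E\neq V_0^\pm$.

Multiply the two bonds at site $0$ by $s\in[0,1]$, which gives $H_s(k)$. This is a finite-rank change, so $H_s(k)-E$ is a continuous family of self-adjoint Fredholm operators. Its spectral flow around the boundary of the rectangle $[0,\pi]\times[0,1]$ vanishes by homotopy invariance [13]. The four sides contribute as follows.

- On $s=1$ the flow is zero, because $E$ is in a bulk gap.
- On $s=0$ it is $2F+2f_0$. Here $F$ is the flow of one half-line, so $F\equiv\nu \pmod 2$, and $f_0$ is the flow of the number $\lambda-2b\cos k-E$.
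- On $k=0,\pi$ it is $2f_\pm$, where $f_\pm$ is the flow of one scalar chain.

Dividing the sum by two gives $\nu\equiv f_0+f_++f_-\pmod2$.

The Schur complement of a scalar chain onto site $0$ is

$$
\Sigma_\pm(s)=V_0^\pm-E-2s^2\langle1|(J^>_\pm-E)^{-1}|1\rangle .
$$

A level crosses $E$ exactly when $\Sigma_\pm(s)=0$. This happens at most once, and the crossing is simple and transversal. Hence

$$
(-1)^{f_\pm}=\operatorname{sgn}[\Sigma_\pm(0)\Sigma_\pm(1)],\qquad(-1)^{f_0}=\operatorname{sgn}[\Sigma_+(0)\Sigma_-(0)].
$$

Since $G_\pm=1/\Sigma_\pm(1)$, multiplying these signs gives Eq. (4). The same identity shows that $G_\pm$ cannot vanish in a gap of $J_\pm$. ∎

### B. Periodic chains, the Corollary and Theorem 2(a)

We use the standard Floquet theory of Jacobi matrices [14]. For rational flux, $J=J_\pm$ has period $Q=\operatorname{lcm}(2,q)$. In a bulk gap at filling $2r/Q$, both chains have $r$ bands below $E$.

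Let $\psi$ be the real solution of $J\psi=E\psi$ that decays to the right. Then $\psi_{m+Q}=\mu\psi_m$ with $\operatorname{sgn}\mu=(-1)^r$. Since $\psi_{-m}$ decays to the left, the diagonal Green function $G(m,m)$ is a constant multiple of $\psi_m\psi_{-m}$. Therefore

$$
\frac{G(Q/2,Q/2)}{G(0,0)}=\mu\,\frac{\psi_{-Q/2}^2}{\psi_0^2},\tag{6}
$$

which has sign $(-1)^r$ whenever it is nonzero.

**The case $4\mid q$.** Here $V^-_m=V^+_{m+q/2}$, so Eq. (6) for $J_+$ equals $G_-/G_+$. This proves Corollary (a). At half filling $r=q/2$ is even, so $\nu=0$.

**Symmetry of the spectrum.** Conjugation by $(-1)^m$ maps $H(k;\lambda)$ to $-H(k+\pi;-\lambda)$. The sign of $\lambda$ can be restored in three cases:

- For odd $q$, translate by $q$.
- For $q=2N$ with $N$ odd, translate by $N$, which also shifts $k$ by $\pi$.
- For irrational $\alpha$, take the norm limit of translates by odd $l$ with $\alpha l\to0 \pmod 1$.

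In these cases the density of states is even in $E$. Its support is the spectrum, so a gap is at half filling exactly when it contains $E=0$.

**Odd $q$.** Here $V^-_m=-V^+_{m+q}$. At $E=0$, $G_-$ is therefore minus the diagonal Green function of $J_+$ at site $q$. Equation (6) with $Q=2q$ and $r=q$ gives $G_+G_->0$, so $\nu=0$.

**Irrational $\alpha$.** Let $J(\alpha,\varphi)$ have potential $\lambda(-1)^m-2b\cos(2\pi\alpha m+\varphi)$. Each such operator is a norm limit of even translates of $J_+$, and so is invertible. Choose $\alpha_j\to\alpha$ with odd denominators $q_j$.

For large $j$, some fixed interval around $0$ is free of spectrum of $J(\alpha_j,\varphi)$ for all $\varphi$. Otherwise there would be Bloch solutions with energies tending to $0$. After even translations and rescaling, they have maximal modulus $1$ at site $0$ or $1$. A subsequence then converges to a bounded nonzero solution of $J(\alpha,\varphi)\psi=0$ for some $\varphi$, which contradicts invertibility.

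The number of negative bands of $J(\alpha_j,\varphi)$ is thus independent of $\varphi$. The spectra at $\varphi=0$ and $\pi$ are opposite, so this number is $q_j$. The argument for odd $q$ gives $G_+(0)G_-(0)>0$ at $\alpha_j$. The operators converge strongly with uniformly bounded inverses, so the Green functions converge. Their limits are nonzero, and hence $\nu=0$. This proves Theorem 2(a).

**Corollary (b).** Let $J^D$ be the restriction of $J$ to sites $1,\dots,Q-1$, and let $J(\kappa)$ be the Bloch matrix. By Cramer's rule, $G(0,0)$ is the average over $\kappa$ of $\det(J^D-E)/\det(J(\kappa)-E)$. Thus $\nu\equiv n_++n_-$, where $n_\pm$ counts the levels of $J_\pm^D$ below $E$. Exactly one such level lies in the closure of each gap.

At $\alpha=1/6$ we have $V^+=(a,-c,c,-a,c,-c)$, with $a=\lambda-2b$ and $c=\lambda+b$. The potential $V^-$ follows from $b\to-b$. Reflection about site $3$ splits the levels of $J^D$ into $\pm\rho$, with $\rho=\sqrt{c^2+1}$, and the roots $e_j$ of

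$$E^3+aE^2-(c^2+3)E-a(c^2+1)-2c .$$

They interlace as $e_1<-\rho<e_2<\rho<e_3$.

The antiperiodic levels of $J$ are $\pm e_j$. So gap 1 has edges $e_1,-e_3$, and gap 5 has edges $e_3,-e_1$. Vieta's formulas give

$$(e_1+e_2)(e_2+e_3)(e_1+e_3)=2(a-c)=-6b .$$

Since $e_1+e_2<0<e_2+e_3$, the sum $e_1+e_3$ changes sign under $b\to-b$. The levels of $J_+^D$ and $J_-^D$ therefore sit at opposite edges of these gaps, and $\nu=1$.

The periodic levels are $\pm\rho$ and the roots of

$$\chi(E)=E^4-(a^2+c^2+5)E^2+(ac+2)^2+a^2 .$$

The outer roots are the ends of the spectrum. The inner roots, together with $\pm\rho$, bound gaps 2 and 4. The order of these edges is fixed by the sign of $\chi(\rho)=-12b(\lambda+b)$. This sign changes under $b\to-b$ exactly when $|\lambda|>b$. ∎

### C. The zero-energy equation and Theorem 2(b)

Let $q=2N$ with $N=2L+1$. Define signs by $\epsilon_0=1$ and $\epsilon_{m+1}=(-1)^m\epsilon_m$, and put $\psi_m=\epsilon_m\phi_m$. Then

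$$
(-1)^m\epsilon_m(H\psi)_m=(K\phi)_m:=R\phi_{m-1}-R^\dagger\phi_{m+1}+W_m\phi_m .\tag{7}
$$

The operator $K$ has period $N$, and $K\phi=0$ has the transfer matrix $M$ of Eq. (3). The half-filled gap is therefore closed exactly when some $M(k)$ has an eigenvalue of modulus one.

To prove Eq. (2), note that $h$ is a trigonometric polynomial of degree $N$. By cyclicity of the trace it is invariant under $k\to k+\beta$, so only the harmonics $0,\pm N$ occur. The coefficient of $e^{iNk}$ is $\prod_m(-be^{i\beta m})=-b^N$. Every monomial of the trace has odd degree in the arguments of $T$. Hence $h$ changes sign under $(\lambda,k)\to(-\lambda,k+\pi)$, and $P$ is odd.

At $k=0,\pi$, the operator $K$ reduces to a scalar one with diagonal $w_m=\lambda\mp2b\cos\beta m$. With Bloch multiplier $z$, its determinant is $h_\pm-(z-z^{-1})$, where $h_\pm=P\mp2b^N$. The gap is thus closed if $h_\pm=0$.

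Since $w_{N-m}=w_m$, the cofactor of site $0$ is

$$[T(w_{N-1})\cdots T(w_1)]_{11}=(B^{\mathsf T}B)_{11}>0,\qquad B=T(w_L)\cdots T(w_1).$$

The signs in Eq. (7) equal $1$ at site $0$, so

$$
G_\pm(0)=(B^{\mathsf T}B)_{11}\int_0^{2\pi}\frac{d\xi}{2\pi}\,\frac{h_\pm}{h_\pm^2+4\sin^2\xi}.
$$

Theorem 1 now gives $(-1)^\nu=\operatorname{sgn}(P^2-4b^{2N})$. ∎

### D. Maximal mixing and Theorem 2(c)

If $N=1$, then $W_m=\lambda-2b\cos k$ is scalar and the spin can be removed at every $k$. The gap is closed for $|P|=|\lambda|\le2b$.

Now let $L\ge1$ and $R=i\sigma_x$. The substitution $\phi_m\to R^m\phi_m$ splits Eq. (7) into two scalar chains, related by $k\to-k$, with

$$w_m=\lambda-2b\cos\big(k+(-1)^m\beta m\big).$$

This sequence has period $2N$ and satisfies $w_{N-m}=w_m$. Put

$$M_0=B\,T(w_0)\,C,\qquad B=T(w_L)\cdots T(w_1),\qquad C=T(w_{-1})\cdots T(w_{-L}).$$

Because each $T$ is symmetric, the transfer matrix over a full period is $M_0^{\mathsf T}M_0$. This matrix is positive with determinant $1$. It has a unimodular eigenvalue only if $M_0$ is orthogonal.

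Suppose $M_0$ is orthogonal. Since $\det M_0=-1$, it is traceless. Also $T(w_0)B^{\mathsf T}B\,T(w_0)=(CC^{\mathsf T})^{-1}$. Taking the $(2,2)$ entry of this relation, we obtain two necessary conditions:

$$
\operatorname{tr}M_0=0,\qquad (B^{\mathsf T}B)_{11}=(CC^{\mathsf T})_{11}.\tag{8}
$$

Regard these as polynomial equations in $\lambda$, $X=\cos k$ and $Y=\sin k$, together with $X^2+Y^2=1$. The degrees are $N$, $N-1$ and $2$. The leading homogeneous parts give

$$
\prod_{m=-L}^{L}w_m=0,\qquad\prod_{m=1}^Lw_m^2=\prod_{m=1}^Lw_{-m}^2,\qquad X^2+Y^2=0 .\tag{9}
$$

We claim that (9) has no nonzero complex solution. The last equation gives

$$w_m=\lambda-2bX\omega^{j_m},\qquad j_m=(-1)^mm,\qquad \omega=e^{\pm i\beta}.$$

If $X=0$, then $Y=\lambda=0$. If $X\ne0$, exactly one $w_m$ vanishes, because the $j_m$ are distinct modulo $N$. The second equation forces this to be $w_0$. Then $w_{-m}=-\omega^{-j_m}w_m$, and the second equation becomes

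$$\omega^{2(j_1+\dots+j_L)}=1 .$$

The exponent is $L$ for even $L$ and $-(L+1)$ for odd $L$. Neither is divisible by $N=2L+1$, which proves the claim.

The projective variety of the three homogenized equations thus misses the plane at infinity, so it is finite. By Bézout's theorem it has at most $2N(N-1)$ points. ∎

### E. The gap criterion and Theorem 3

The maps $\phi_m\mapsto\sigma_z\bar\phi_m$ and $\phi_m\mapsto(-1)^m\sigma_y\phi_{-m}$ preserve the solutions of $K\phi=0$. The first shows that $M$ has a real characteristic polynomial. The second shows that $M$ is similar to $-M^{-1}$, because $N$ is odd. With $\det M=1$, this gives

$$
z^{-2}\det(z-M)=(z-z^{-1})^2-\tau\,(z-z^{-1})+A .\tag{10}
$$

At $z=e^{i\xi}$ the right-hand side is $A-4\sin^2\xi-2i\tau\sin\xi$. It vanishes for some $\xi$ exactly when $A=0$, or when $\tau=0$ and $0\le A\le4$.

At $k=0,\pi$, the matrix $M$ is similar to the tensor product of $R^N$ with the scalar transfer matrix. There,

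$$
\tau=2h_\pm\cos Ng,\qquad A=h_\pm^2+4\sin^2Ng .\tag{11}
$$

In particular $A(0)\ge0$, so $A$ has no zero exactly when it is positive everywhere. This proves (a).

For (b), we first show that $\tau(k)$ is not identically zero when $\cos g\ne0$. Its coefficient of $e^{iNk}$ is $(-b)^N\Phi(0)$, where

$$\Phi(\theta)=\operatorname{tr}\prod_{m=0}^{N-1}Re^{i(\theta+\beta m)\sigma_z}.$$

The function $\Phi$ has degree at most $N$, is invariant under $\theta\to\theta+\beta$, and changes sign under $\theta\to\theta+\pi$. Only the harmonics $\pm N$ survive, so $\Phi=2\cos^Ng\,\cos N\theta$. The coefficient is therefore $-2b^N\cos^Ng$.

Suppose a direct transition occurs at $\lambda_0$ with $\cos Ng\ne0$, which implies $\cos g\neq0$. By Theorem 2(b), $h(k_0)$ changes sign at $\lambda_0$ for $k_0=0$ or $\pi$. By Eq. (11), $\tau(k_0)$ also changes sign there, and $A<4$ on a rectangle around $(k_0,\lambda_0)$.

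Choose $(k_1,\lambda_0)$ in this rectangle with $\tau\ne0$. For $\lambda$ just on one side of $\lambda_0$, the values $\tau(k_0)$ and $\tau(k_1)$ have opposite signs. Then $\tau$ has a zero at which $A<4$, so the system is gapless by (a). This is a contradiction. Hence $\cos Ng=0$, that is, $\gamma=(2j+1)/(2q)$. ∎

### F. Flux 1/6 and Theorem 4

Here $N=3$, $W_0=u$ and $W_{\pm1}=v\mp y\sigma_z$, with $v=\lambda+b\cos k$. Equation (2) reads $h=u(v^2-y^2)+u+2v$, which gives the stated $P$. Any local extrema of $P$ have modulus $2(b^2-1)^{3/2}<2b^3$. So $|P|<2b^3$ is equivalent to $|\lambda|<\lambda_c$.

Take $\phi_m$ to be $(-e^{i\kappa})^m$ times a sequence of period $3$, so that $z=-e^{3i\kappa}$. With $U=e^{i\kappa}R^\dagger$, the Bloch matrix is

$$
K_\kappa=\begin{pmatrix}u&U&-U^{-1}\\-U^{-1}&v-y\sigma_z&U\\U&-U^{-1}&v+y\sigma_z\end{pmatrix}.
$$

Its determinant equals (10). Indeed, both are $z^{-2}$ times a monic quartic, and they have the same zeros. They agree when these zeros are simple, which is the generic case, and hence always.

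Eliminate site $0$ and diagonalize $\sigma_x$, so that $U$ becomes $U_\pm=e^{i(\kappa\mp g)}$. With $Z=\operatorname{diag}(1,-1)$,

$$
\det K_\kappa=u^2\big[\det S_+\det S_--y^2\operatorname{tr}(S_+ZS_-Z)+y^4\big],
$$

$$
S_\pm=\begin{pmatrix}v+1/u&U_\pm-U_\pm^{-2}/u\\-U_\pm^{-1}-U_\pm^2/u&v+1/u\end{pmatrix}.
$$

Direct multiplication gives

$$
\begin{aligned}
u\det S_\pm&=h+uy^2+2i\sin3(\kappa\mp g),\\
u^2\operatorname{tr}(S_+ZS_-Z)&=2u(h+uy^2)-4u^2\sin^2g+4\sin^22g+4iu\cos g\sin3\kappa .
\end{aligned}
$$

Substitution yields $\det K_\kappa=A-4\sin^23\kappa+2i\tau\sin3\kappa$, with $\tau$ and $A$ as in Eq. (5). The case $u=0$ follows by continuity.

**(a)** At $g=\pi/2$ we have $\tau\equiv0$ and $A=4+h^2+4u^2y^2$. The gap closes exactly when $h=uy=0$ for some $k$. The case $y=0$ gives $\lambda=\pm\lambda_c$. The case $u=0$ gives $h=3\lambda$, and so $\lambda=0$.

For the remaining parts set $b=1$ and $x=2\cos k\in[-2,2]$. Then

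$$h=\lambda^3+3x-x^3,\qquad u=\lambda-x,\qquad y^2=3-\tfrac34x^2 .$$

**(b)** At $g=\pi/6$,

$$\tau=-\sqrt3\,uy^2,\qquad A=h^2+(u^2-3)y^2+4=h^2+u^2y^2+\tfrac94x^2-5 .$$

At $x=0$ we have $A=\lambda^6+3\lambda^2-5$. This is negative for $0\le\lambda\le1.07$, so the system is gapless there.

Now let $\lambda\ge1.1$ with $\lambda\ne2^{1/3}$. The zeros of $\tau$ are of two kinds. Where $y=0$, we have $A-4=(\lambda^3\mp2)^2>0$. Where $u=0$, we have $A-4=\frac{45}4\lambda^2-9>0$.

It remains to check that $A>0$ for all $x$.

- For $x\ge\frac32$, we have $\frac94x^2>5$.
- For $\frac13\le x\le\frac32$, concavity gives $3x-x^3\ge\frac{26}{27}$. Thus $h>2.29$ and $h^2>5$.
- For $x\le-\frac15$, we have $u\ge1.3$ and $y^2\le3$. Thus $A\ge4-3(1.31)>0$.
- For $-\frac15\le x\le\frac13$, both $h$ and $u$ are positive and increase with $\lambda$, so it suffices to take $\lambda=1.1$. Then
$$A=(0.401561+1.386x)+x^2\,(13.3425-1.012x-6.75x^2+x^4),$$
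and both brackets are positive.

The gap is open by Theorem 3(a), and Theorem 2(b) gives its index.

**(c)** Let $0\le\lambda\le2^{1/3}$. At $g=0$, the function $A=h^2$ has a zero, so the system is gapless.

At $g=\pi/3$,

$$\tau=-2h-3uy^2,\qquad A=h^2+3(u^2-1)y^2 .$$

We have $\tau=-6\lambda\le0$ at $x=\lambda$, and $\tau=2(2-\lambda^3)\ge0$ at $x=2$. So $\tau$ vanishes at some $x\in[\lambda,2]$. At this point the equation $\tau=0$ reads

$$|u|\,\big(9-\tfrac14x^2+2x\lambda+2\lambda^2\big)=6x .$$

The bracket is at least $8$, so $|u|\le\frac34x$ and $\lambda\ge x/4$. The bracket is then at least $9$, so $|u|\le\frac23x$. It follows that

$$u^2y^2\le\tfrac13x^2(4-x^2)\le\tfrac43 .$$

Using $h=-\frac32uy^2$, we obtain

$$A=\tfrac94u^2y^4+3u^2y^2-3y^2\le4 .$$

The system is gapless by Theorem 3(a). ∎

### G. Flux errors and Theorem 5

With the offset $\varphi$, the spin can still be removed at $k=0,\pi$. By Eq. (2), the scalar traces there are $P\mp2b^N\cos N\varphi$. One of them vanishes at $\varphi_c$, which proves (a).

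The spectrum of the offset Hamiltonian $H_\varphi$ remains symmetric about $0$, by the argument in Methods B. Its distance from $0$ is continuous in $\varphi$ and vanishes at $\varphi_c$. Every $E\in I$ therefore lies in the spectrum of some $H_\varphi$.

Let $\alpha_j\to\alpha$ with $\alpha_j\ne\alpha$. Choose multiples $l_j$ of $q$ with $2\pi(\alpha_j-\alpha)l_j\to\varphi$. The Hamiltonians at flux $\alpha_j$, translated by $l_j$, converge strongly to $H_\varphi$. Under strong convergence of bounded self-adjoint operators, each point of the limiting spectrum is a limit of spectral points. So the distance from each $E\in I$ to the spectrum at flux $\alpha_j$ tends to zero. Applying this to an arbitrarily fine finite grid in $I$ proves (b). ∎
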